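\documentclass[DIV=12]{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{stmaryrd}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fO}{\mathfrak{O}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sG}{\mathsf{G}}
\DeclareMathOperator{\cc}{cc}
\DeclareMathOperator{\comp}{comp}
\DeclareMathOperator{\pc}{pc}
\DeclareMathOperator{\lct}{lct}
\renewcommand{\le}{\leqslant}
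\renewcommand{\ge}{\geqslant}

\title{Spanning forests, Hadamard powers, and poles of class-counting zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We determine the local and global abscissae of convergence of the
  class-counting zeta functions of all graphical groups.
  Rossmann and Voll asked whether the global abscissa is always an integer and
  whether the real parts of the local poles are always half-integers.
  Both answers are negative: modulo $1$, every rational number occurs.
  The proof combines specialisations of a two-coloured series, Hadamard powers,
  and linear programming.
  It also yields the log canonical threshold of every binomial edge ideal, as
  conjectured by LaClair.
\end{abstract}

\noindent
{\small\textit{2020 Mathematics Subject Classification.}
11M41, 20E45, 20D15, 05A15, 05C38, 14B05.}

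%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\paragraph{Counting conjugacy classes.}
A group scheme gives rise to a finite group over each finite quotient of a
number ring or of a compact discrete valuation ring.
Its \emph{class-counting zeta function} is the Dirichlet series of the numbers
of conjugacy classes of these groups.
The study of such series was begun by du~Sautoy~\cite{dS05}, and
Rossmann~\cite{Ros18} related them to average sizes of kernels of matrices.
Their most basic analytic invariant is the abscissa of convergence, which is the
degree of polynomial growth of the partial sums of the class numbers.

\paragraph{Graphical groups and their poles.}
Rossmann and Voll~\cite{RV24} attached a unipotent group scheme $\sG_\Gamma$ to
each finite simple graph $\Gamma$.
They proved that its local class-counting zeta functions are all given by one
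bivariate rational function.
For cographs they showed more: the global abscissa of convergence
$\alpha(\Gamma)$ and the real parts of all local poles are integers
\cite[Thm~E]{RV24}.
For general graphs, they asked the following in \cite[\S 1]{RV24}.
\begin{enumerate}[(Q1)]
  \item Is $\alpha(\Gamma)$ always an integer?
  \item Do the real parts of the local poles always lie in $\frac12\ZZ$?
  \item What do $\alpha(\Gamma)$ and the local poles say about $\Gamma$?
\end{enumerate}
Later work treats joins of graphs~\cite{RV25} and class numbers over finite
fields.
The latter are given by a polynomial~\cite{Ros22} whose degree Carnevale,
Prosperi, and Rossmann~\cite{CPR26} recently related to the scattering number
and proved NP-hard to compute.
To our knowledge, (Q1) and (Q2) have remained open.

\paragraph{Hadamard products and coloured series.}
Disjoint unions of graphs correspond to direct products of groups, and so to
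Hadamard products of local zeta functions.
Building on work of Gessel and Zhuang~\cite{GZ18}, Carnevale, Moustakas, and
Rossmann~\cite{CMR24} computed many such products.
They encode a zeta function by a series in coloured variables.
These series multiply by shuffling coloured words, and a sequence of
specialisation homomorphisms recovers the coefficients of the zeta function.
The series in \cite{CMR24} are quasisymmetric, and the resulting poles have
integral real parts.

\paragraph{Main result.}
Let $\Gamma$ have $m$ edges.
Theorem~\ref{thm:main} states that the rightmost real local pole is
$m+\rho(\Gamma)$.
Here $\rho(\Gamma)$ is the value of the standard linear relaxation of the problem
of covering $\Gamma$ by few disjoint paths.
The theorem also expresses $\alpha(\Gamma)$ through the lattice points of the
dual programme.
This answers (Q3) for $\alpha(\Gamma)$ and for the rightmost pole.
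We do not determine the remaining poles.

\paragraph{A method.}
Our formalism resembles that of \cite[\S 4.2]{CMR24}.
In Section~\ref{s:series}, we attach a two-coloured series to an arbitrary
graph.
It records runs of Kruskal's algorithm, and its specialisations give the class
numbers.
Our series is not quasisymmetric, so the shuffle theorem of \cite{CMR24} does
not apply as it stands; this is also what makes room for fractional poles.
Instead of computing Hadamard products in full, we compute the leading terms of
their coefficients (Section~\ref{s:degrees}).
High Hadamard powers then turn any integrality gap of the dual programme into a
non-integral abscissa.

Two ingredients have precedents.
Forests occur in \cite{RV25}, in the description of the minors of matrices
associated with $\Gamma$.
The piecewise linear function that governs our leading terms is a form of the
Lagrangian of Held and Karp~\cite{HK70} for the travelling salesman problem.

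\paragraph{Applications.}
In Section~\ref{s:app}, we prove the following.
\begin{enumerate}[(a)]
  \item The answers to (Q1) and (Q2) are negative.
    Modulo $1$, every rational number occurs as $\alpha(\Gamma)$, and also as a
    real local pole.
    This holds even for connected planar graphs of maximum degree $3$
    (Corollary~\ref{cor:all}).
  \item The local abscissa can be computed in polynomial time, whereas computing
    $\alpha(\Gamma)$ is NP-hard (Theorem~\ref{thm:hard}).
  \item The log canonical threshold of a binomial edge ideal is the value of a
    linear programme (Corollary~\ref{cor:lct}).
    LaClair~\cite{LaC23} proved this for block graphs and graphs of K\"onig
    type, and conjectured it in general.
\end{enumerate}

\medskip\noindent
Throughout, $\Gamma=(V,E)$ is a finite simple graph with $n\ge1$ vertices and
$m$ edges.
A \emph{forest} in $\Gamma$ is an acyclic subset of $E$.
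We write $\comp$ for the number of connected components and $\oplus$ for disjoint
union.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Abscissae of convergence and path covers}
\label{s:statement}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section contains the definitions needed to state the main theorem, and a
first example.

\subsection{Zeta functions of graphical groups}

The group scheme $\sG_\Gamma$ is constructed in \cite[\S 3.4]{RV24}.
The group $\sG_\Gamma(\ZZ)$ is the largest nilpotent group of class at most $2$
generated by $V$ in which non-adjacent vertices commute.
For a finite commutative ring $R$, let $\cc_\Gamma(R)$ be the number of
conjugacy classes of $\sG_\Gamma(R)$.

Let $\fO$ be a compact discrete valuation ring with maximal ideal $\fP$ and
residue field of size $q$.
Let $K$ be a number field with ring of integers $\cO_K$.
The \emph{local} and \emph{global class-counting zeta functions} are
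\[
  \zeta_{\Gamma,\fO}(s)=\sum_{k=0}^\infty \cc_\Gamma(\fO/\fP^k)\,q^{-ks},
  \qquad
  \zeta_{\Gamma,K}(s)=\sum_{0\ne I\triangleleft\cO_K}
  \cc_\Gamma(\cO_K/I)\,|\cO_K/I|^{-s}.
\]
By the Chinese remainder theorem, $\zeta_{\Gamma,K}$ is the product of the
$\zeta_{\Gamma,\fO}$ over the completions $\fO$ of $\cO_K$ at its nonzero prime
ideals.

Let $M_\Gamma(R)$ be the module of alternating $V\times V$ matrices over $R$
whose $(u,v)$ entry vanishes unless $uv\in E$.
Let $a_k(\Gamma,\fO)$ be the average size of the kernel of a matrix in
$M_\Gamma(\fO/\fP^k)$.
We use two results of Rossmann and Voll \cite[Prop.~3.9 and Thm~A]{RV24}.
First,
\begin{equation}\label{eq:cc}
  \cc_\Gamma(\fO/\fP^k)=q^{mk}\,a_k(\Gamma,\fO).
\end{equation}
Second, the series $\sum_{k\ge0}a_k(\Gamma,\fO)Y^k$ is a rational function of
$Y$.

\subsection{Fractional path covers}

\paragraph{The linear programme.}
Let $P(\Gamma)\subseteq\RR^E$ be the convex hull of the indicator vectors of the
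forests in $\Gamma$.
By a theorem of Edmonds~\cite{Edm71}, it consists of those $\xi\ge0$ with
$\sum_{e\subseteq U}\xi_e\le|U|-1$ for all non-empty $U\subseteq V$.
Write $|\xi|=\sum_e\xi_e$ and $\deg_\xi(v)=\sum_{e\ni v}\xi_e$.
The \emph{fractional path cover number} of $\Gamma$ is
\begin{equation}\label{eq:rho}
  \rho(\Gamma)=\min\bigl\{n-|\xi| : \xi\in P(\Gamma),\
  \deg_\xi(v)\le2\text{ for all }v\in V\bigr\}.
\end{equation}
An integral feasible point $\xi$ is a partition of $V$ into $n-|\xi|$ paths.
Hence $\rho(\Gamma)\le\pc(\Gamma)$, where $\pc(\Gamma)$ is the least number of
paths in such a partition.

\paragraph{Scattering numbers.}
Let $\nu\in\RR_{\ge0}^V$ and $k\ge0$.
We call $k-\nu_u-\nu_v$ the \emph{weight} of the edge $uv$, and we put
\begin{align}
  \varphi_\Gamma(\nu,k)
  &=nk-2\sum_{v\in V}\nu_v-\max_F\sum_{uv\in F}(k-\nu_u-\nu_v)
  \label{eq:phi1}\\
  &=\min_F\Bigl((n-|F|)k+\sum_{v\in V}(\deg_F(v)-2)\nu_v\Bigr),
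  \label{eq:phi2}
\end{align}
where $F$ runs over all forests in $\Gamma$, including the empty one.
For an integer $k\ge0$, define
\[
  \eta_k(\Gamma)=\max\bigl\{\varphi_\Gamma(\nu,k):\nu\in\{0,\dots,k\}^V\bigr\}
  \in\ZZ.
\]
If $k=1$ and $\nu$ is the indicator vector of $S\subseteq V$, then the edges of
positive weight are those of $\Gamma-S$.
It follows that
\begin{equation}\label{eq:eta1}
  \eta_1(\Gamma)=\max_{S\subseteq V}\bigl(\comp(\Gamma-S)-|S|\bigr).
\end{equation}
This is Jung's scattering number~\cite{Jun78}, except that it is never less
than $1$.

\subsection{From path covers to abscissae}

\begin{thm}\label{thm:main}
  \quad
  \begin{enumerate}[(i)]
    \item\label{main1}
      We have $\eta_k(\Gamma)\le k\rho(\Gamma)$ for all $k\ge1$, with equality
      for infinitely many $k$.
    \item\label{main2}
      For every compact discrete valuation ring $\fO$, the abscissa of
      convergence of $\zeta_{\Gamma,\fO}(s)$ is $m+\rho(\Gamma)$, and this number
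      is a pole.
    \item\label{main3}
      For every number field $K$, the abscissa of convergence of
      $\zeta_{\Gamma,K}(s)$ is
      \[
        \alpha(\Gamma)=m+\max_{k\ge1}\frac{\eta_k(\Gamma)+1}{k}.
      \]
  \end{enumerate}
\end{thm}

The proof is given in Section~\ref{ss:proof}.

\begin{ex}\label{ex:cograph}
  Suppose that $\eta_1(\Gamma)=\pc(\Gamma)$.
  Then $\rho(\Gamma)=\pc(\Gamma)$ and $\alpha(\Gamma)=m+\pc(\Gamma)+1$.
  The hypothesis holds for graphs with a Hamiltonian path and, by
  \cite{Jun78}, for cographs.
  This identifies the integer $\alpha(\Gamma)$ in \cite[Thm~E]{RV24}.
\end{ex}

\begin{ex}\label{ex:net}
  Let $\Gamma$ be a triangle with a pendant edge at each corner, so $n=m=6$.
  Taking $\xi=1$ on the pendant edges and $\xi=\frac12$ on the triangle shows
  that $\rho(\Gamma)\le\frac32$.
  Taking $\nu=1$ on the corners and $\nu=0$ on the leaves shows that
  $\eta_2(\Gamma)\ge12-6-3=3$.
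  Hence $\rho(\Gamma)=\frac32$, $\eta_2(\Gamma)=3$, and $\eta_1(\Gamma)=1$.
  The abscissa $\alpha(\Gamma)=8$ is an integer.

  Now pass to the Hadamard square.
  The numbers $\rho$ and $\eta_k$ are additive under disjoint unions
  (Corollary~\ref{cor:add}).
  For $\Gamma\oplus\Gamma$, the quotient $(\eta_k+1)/k$ therefore equals $3$ for
  $k=1$, equals $\frac72$ for $k=2$, and is at most $3+\frac1k$ in general.
  Thus
  \[
    \alpha(\Gamma\oplus\Gamma)=12+\tfrac72=\tfrac{31}{2},
  \]
  which already answers (Q1).
\end{ex}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A coloured series attached to a graph}
\label{s:series}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Kruskal words}

Let $\nu\in\NN_0^V$.
Give each vertex $v$ the \emph{time} $\nu_v$ and each edge $uv$ the time
$\nu_u+\nu_v$.
Kruskal's algorithm runs through the edges in order of increasing time and keeps
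those that close no cycle.
Let $F(\nu)$ be the resulting forest, with ties broken arbitrarily.
We need three standard properties of this greedy algorithm; see \cite{Edm71}.
\begin{enumerate}[(K1)]
  \item The multiset of the times of the edges of $F(\nu)$ does not depend on how
    ties are broken.
  \item The ends of any edge $e$ are joined in $F(\nu)$ by a path whose edges
    have times at most that of $e$.
  \item For each $k$, the edges of $F(\nu)$ of time less than $k$ form a forest
    that attains the maximum in \eqref{eq:phi1}.
\end{enumerate}

List the vertices (colour $0$) and the edges of $F(\nu)$ (colour $1$) in order of
time.
This gives a two-coloured word, the \emph{Kruskal word} of $\nu$.
We record its colours and times using commuting variables $x_j^{(0)}$ and
$x_j^{(1)}$ for $j\ge0$, and we set
\[
  Q_\Gamma=\sum_{\nu\in\NN_0^V}\ \prod_{v\in V}x^{(0)}_{\nu_v}
  \prod_{uv\in F(\nu)}x^{(1)}_{\nu_u+\nu_v}.
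\]
This is well defined by (K1).
It lies in the algebra $\mathcal Q$ of power series of bounded degree in the
$x_j^{(0)}$ whose coefficients are polynomials over $\QQ$ in the $x_j^{(1)}$.

\begin{lem}\label{lem:shuffle}
  $Q_{\Gamma\oplus\Gamma'}=Q_\Gamma\,Q_{\Gamma'}$.
\end{lem}
\begin{proof}
  On a disjoint union, Kruskal's algorithm treats the two parts independently.
  The Kruskal word of $(\nu,\nu')$ is thus a shuffle of Kruskal words of $\nu$
  and of $\nu'$ in which each letter keeps its colour and time.
\end{proof}

\subsection{Specialisations}

For $k\ge0$, define an algebra homomorphism $\psi_k\colon\mathcal Q\to\QQ(X)$ by
\[
  x_j^{(0)}\mapsto
  \begin{cases}
    (1-X^{-2})X^{k-2j}, & j<k,\\
    X^{-k}, & j=k,\\
    0, & j>k,
  \end{cases}
  \qquad
  x_j^{(1)}\mapsto
  \begin{cases}
    (1+X^{-1})^{-1}X^{j-k}, & j<k,\\
    1, & j\ge k.
  \end{cases}
\]
Only finitely many $x_j^{(0)}$ have nonzero image, so all sums involved are
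finite.
As in \cite[\S 4.2]{CMR24}, the map $\Psi=\sum_{k\ge0}\psi_k\,Y^k$ is a
homomorphism from $\mathcal Q$ to $\QQ(X)\llbracket Y\rrbracket$ equipped with
the Hadamard (that is, coefficientwise) product in $Y$.
The next theorem says that $\Psi(Q_\Gamma)$ becomes $\zeta_{\Gamma,\fO}(s)$ when
we put $X=q$ and $Y=q^{m-s}$.

\begin{thm}\label{thm:spec}
  Let $A_{\Gamma,k}(X)=\psi_k(Q_\Gamma)$.
  Then $a_k(\Gamma,\fO)=A_{\Gamma,k}(q)$ for all $\fO$ and all $k\ge0$.
\end{thm}

We first translate the average into a count of solutions.

\begin{lem}\label{lem:pairs}
  Let $R=\fO/\fP^k$.
  Then $q^{nk}a_k(\Gamma,\fO)$ is the number of pairs $(y,y')\in R^V\times R^V$
  with $y_uy'_v=y_vy'_u$ for all $uv\in E$.
\end{lem}
\begin{proof}
  Orient the edges, so that $M_\Gamma(R)$ is identified with $R^E$.
  For $y\in R^V$, let $\theta_y\colon R^E\to R^V$ be the map $B\mapsto yB$.
  Counting the pairs $(y,B)$ with $yB=0$ gives
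  $a_k(\Gamma,\fO)=\sum_y|\operatorname{im}\theta_y|^{-1}$.
  The transpose of $\theta_y$ is $y'\mapsto(y_uy'_v-y_vy'_u)_{uv\in E}$.
  By the Smith normal form, a matrix over $R$ and its transpose have images of
  the same size.
  The kernel of the transpose therefore has size
  $q^{nk}|\operatorname{im}\theta_y|^{-1}$.
  Now sum over $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spec}]
  Choose $z_v\in\fO^2$ for $v\in V$ independently according to the normalised
  Haar measure.
  By Lemma~\ref{lem:pairs}, $a_k(\Gamma,\fO)$ is $q^{nk}$ times the probability
  that
  \begin{equation}\label{eq:det}
    \det(z_u,z_v)\in\fP^k\quad\text{for all }uv\in E.
  \end{equation}

  Let $\pi$ be a uniformiser.
  Almost surely, $z_v$ is $\pi^{\mu_v}$ times a primitive vector, and the latter
  defines a point $\ell_v\in\mathbb P^1(\fO)$.
  All the $\mu_v$ and $\ell_v$ are independent.
  For $i\ge1$, the reduction of $\ell_v$ modulo $\fP^i$ is uniformly distributed
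  on the $(q+1)q^{i-1}$ points of $\mathbb P^1(\fO/\fP^i)$.
  Put $\nu_v=\min(\mu_v,k)$.
  The event $\nu_v=j$ has probability $(1-q^{-2})q^{-2j}$ for $j<k$, and
  $q^{-2k}$ for $j=k$.
  After multiplication by $q^k$, this is the value of $\psi_k(x_j^{(0)})$ at
  $X=q$.

  Now condition on $\nu$.
  The requirement \eqref{eq:det} for the edge $uv$ reads
  \begin{equation}\label{eq:cong}
    \ell_u\equiv\ell_v\pmod{\fP^{\,k-\nu_u-\nu_v}},
  \end{equation}
  and it is void if the exponent is not positive.
  Congruence is transitive.
  By (K2), the conditions \eqref{eq:cong} for the edges of $F(\nu)$ therefore
  imply all the others.

  Root each tree of $F(\nu)$ and reveal the $\ell_v$ outwards from the roots.
  Let $u$ be the parent of $v$, and let $j=\nu_u+\nu_v$.
  Whatever has been revealed before $\ell_v$, condition \eqref{eq:cong} holds
  with probability $\bigl((q+1)q^{k-j-1}\bigr)^{-1}$ if $j<k$, and with
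  probability $1$ otherwise.
  This is the value of $\psi_k(x_j^{(1)})$ at $X=q$.
  The claim follows by multiplying these probabilities and summing over
  $\nu\in\{0,\dots,k\}^V$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Leading terms and duality}
\label{s:degrees}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Leading terms}

For $\nu\in\{0,\dots,k\}^V$, let $b(\nu)$ be the number of vertices of time less
than $k$, and let $b'(\nu)$ be the number of edges of $F(\nu)$ of time less than
$k$.
These edges form a forest on these vertices, so $b'(\nu)\le b(\nu)\le n$.

\begin{pro}\label{pro:degree}
  We have
  \begin{equation}\label{eq:formula}
    A_{\Gamma,k}(X)=\sum_{\nu\in\{0,\dots,k\}^V}
    (1-X^{-1})^{b(\nu)}(1+X^{-1})^{b(\nu)-b'(\nu)}\,X^{\varphi_\Gamma(\nu,k)}.
  \end{equation}
  In particular, $A_{\Gamma,k}$ is a Laurent polynomial of degree
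  $\eta_k(\Gamma)$, and for $q\ge2$,
  \begin{equation}\label{eq:bounds}
    2^{-n}q^{\eta_k(\Gamma)}\le A_{\Gamma,k}(q)\le(k+1)^nq^{\eta_k(\Gamma)}.
  \end{equation}
\end{pro}
\begin{proof}
  The map $\psi_k$ sends the term of $Q_\Gamma$ indexed by $\nu$ to
  $(1-X^{-2})^{b(\nu)}(1+X^{-1})^{-b'(\nu)}$ times a power of $X$.
  The exponent of this power is
  \[
    \sum_{v\in V}(k-2\nu_v)-\sum_{uv\in F(\nu)}\max(0,k-\nu_u-\nu_v),
  \]
  which equals $\varphi_\Gamma(\nu,k)$ by (K3).
  This proves \eqref{eq:formula}.
  Every summand has leading coefficient $1$, so leading terms do not cancel.
  At $X=q$, the factor in front of $X^{\varphi_\Gamma(\nu,k)}$ equals
  $(1-q^{-1})^{b'(\nu)}(1-q^{-2})^{b(\nu)-b'(\nu)}$, which lies in $[2^{-n},1]$.
\end{proof}

\begin{ex}
  Let $\Gamma$ be a single edge and $k=1$.
  Then \eqref{eq:formula} gives
  \[
    (1-X^{-1})^2(1+X^{-1})X+2(1-X^{-2})+X^{-2}=X+1-X^{-1}.
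  \]
  At $X=q$, this is indeed the average $(q^2+q-1)/q$ of the sizes of the kernels
  of the alternating $2\times2$ matrices over $\FF_q$.
\end{ex}

\subsection{Duality}

\begin{lem}\label{lem:dual}
  The maximum of $\varphi_\Gamma(\nu,1)$ over $\nu\in[0,1]^V$ equals
  $\rho(\Gamma)$, and it is attained at a rational point.
\end{lem}
\begin{proof}
  An affine function on $P(\Gamma)$ attains its minimum at a forest.
  Hence \eqref{eq:phi2} gives
  \[
    \varphi_\Gamma(\nu,1)=\min_{\xi\in P(\Gamma)}
    \Bigl(n-|\xi|+\sum_{v\in V}(\deg_\xi(v)-2)\nu_v\Bigr).
  \]
  This is the Lagrangian relaxation of the degree constraints in \eqref{eq:rho}.
  That programme is feasible, bounded, and rational.
  By linear programming duality, the maximum of $\varphi_\Gamma(\nu,1)$ over
  $\nu\ge0$ is $\rho(\Gamma)$, and it is attained at a rational point.

  If $\nu_v\ge1$, then no edge at $v$ has positive weight.
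  Replacing such a $\nu_v$ by $1$ does not change the maximum in \eqref{eq:phi1},
  and so does not decrease $\varphi_\Gamma(\nu,1)$.
  We may thus take $\nu\in[0,1]^V$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{ss:proof}

Write $\rho=\rho(\Gamma)$ and $\eta_k=\eta_k(\Gamma)$.

\ref{main1}
We have $\varphi_\Gamma(\nu,k)=k\,\varphi_\Gamma(\nu/k,1)$.
Lemma~\ref{lem:dual} thus gives $\eta_k\le k\rho$, with equality whenever $k$ is
a common denominator of the coordinates of a rational maximiser.

\ref{main2}
By Theorem~\ref{thm:spec}, \eqref{eq:bounds}, and part~\ref{main1}, the series
$\sum_k a_k(\Gamma,\fO)Y^k$ has radius of convergence $q^{-\rho}$.
It is rational and has non-negative coefficients, so $Y=q^{-\rho}$ is a pole by
Pringsheim's theorem.
By \eqref{eq:cc}, substituting $Y=q^{m-s}$ gives $\zeta_{\Gamma,\fO}(s)$.

\ref{main3}
Choose $k_0\ge1$ with $\eta_{k_0}=k_0\rho$.
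For $k\ge k_0$, we have $(\eta_k+1)/k\le\rho+1/k_0=(\eta_{k_0}+1)/k_0$.
Hence $\gamma=\max_{k\ge1}(\eta_k+1)/k$ exists.
Let $\sigma\in\RR$.
The Euler product of $\zeta_{\Gamma,K}(m+\sigma)$ has non-negative terms.
It therefore converges if and only if
\begin{equation}\label{eq:euler}
  \sum_{\mathfrak p}\sum_{k\ge1}
  A_{\Gamma,k}(q_{\mathfrak p})\,q_{\mathfrak p}^{-k\sigma}<\infty,
\end{equation}
where $\mathfrak p$ runs over the nonzero prime ideals of $\cO_K$ and
$q_{\mathfrak p}=|\cO_K/\mathfrak p|$.

Let $\sigma=\gamma+\varepsilon$ with $\varepsilon>0$.
Then $\eta_k-k\sigma\le-1-k\varepsilon$ for all $k\ge1$.
By \eqref{eq:bounds}, the inner sum in \eqref{eq:euler} is at most
\[
  q_{\mathfrak p}^{-1-\varepsilon}\sum_{k\ge1}(k+1)^n2^{-(k-1)\varepsilon},
\]
so \eqref{eq:euler} holds.
Now let $\sigma=\gamma$.
Some $k$ satisfies $\eta_k-k\sigma=-1$, so the inner sum is at least
$2^{-n}q_{\mathfrak p}^{-1}$.
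As $\sum_{\mathfrak p}q_{\mathfrak p}^{-1}$ diverges, \eqref{eq:euler} fails.
\qed

\begin{cor}\label{cor:add}
  The numbers $\eta_k$ and $\rho$ are additive under disjoint unions of graphs.
\end{cor}
\begin{proof}
  By Lemma~\ref{lem:shuffle}, $\Psi(Q_{\Gamma\oplus\Gamma'})$ is the Hadamard
  product of $\Psi(Q_\Gamma)$ and $\Psi(Q_{\Gamma'})$.
  Taking the degree in $X$ of the coefficient of $Y^k$ proves the claim for
  $\eta_k$.
  For $\rho$, take $k$ to be a multiple of common denominators of rational
  maximisers for all three graphs; then $\rho=\eta_k/k$ for each of them.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Applications}
\label{s:app}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Hadamard powers}

Let $\kappa(\Gamma)$ be the least $k\ge1$ with $\eta_k(\Gamma)=k\rho(\Gamma)$.
Write $\Gamma^{\oplus r}$ for the disjoint union of $r$ copies of $\Gamma$.
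Its group scheme is the $r$th direct power of $\sG_\Gamma$.

\begin{pro}\label{pro:powers}
  For all sufficiently large $r$,
  \[
    \alpha(\Gamma^{\oplus r})=r\bigl(m+\rho(\Gamma)\bigr)+\frac1{\kappa(\Gamma)}.
  \]
  Moreover, $\alpha(\Gamma^{\oplus r})$ is an integer for all $r\ge1$ if and only
  if $\eta_1(\Gamma)=\rho(\Gamma)$.
\end{pro}
\begin{proof}
  We omit $\Gamma$ from the notation.
  By Theorem~\ref{thm:main} and Corollary~\ref{cor:add},
  \begin{equation}\label{eq:powers}
    \alpha(\Gamma^{\oplus r})=rm+\max_{k\ge1}\frac{r\eta_k+1}{k}.
  \end{equation}
  For $k\ge\kappa$, the quotient is at most $r\rho+1/\kappa$, with equality for
  $k=\kappa$.
  For each of the finitely many $k<\kappa$, we have $\eta_k/k<\rho$, so the
  quotient is less than $r\rho$ once $r$ is large.
  This proves the formula.

  If $\kappa=1$, then $\rho$ is an integer and the formula holds for all $r$.
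  If $\kappa>1$, let $r$ be a large multiple of $\kappa$.
  Then $r\rho$ is an integer, so $\alpha(\Gamma^{\oplus r})$ is not.
\end{proof}

\subsection{Arbitrary denominators}

Vertices of the related subtour polytope can have large denominators~\cite{BP91}.
We need more, namely an unweighted graph for which the optimal value itself has a
prescribed denominator.

For $d\ge2$, define the \emph{necklace} $N_d$ as follows.
For $i=1,\dots,d-1$, take a pentagon with vertices $u_i,w_i,v_i,v_i',u_i'$ in
this cyclic order, and attach pendant edges $u_i'u_i''$ and $v_i'v_i''$.
Add one further vertex $o$ and the $d$ \emph{links}
\[
  e_1=ou_1,\qquad e_i=v_{i-1}u_i\quad(1<i<d),\qquad e_d=v_{d-1}o.
\]
The graph $N_d$ is connected and planar, and it has maximum degree $3$.
It has $7d-6$ vertices and $8d-7$ edges.
The links and the edges $u_iw_i$ and $w_iv_i$ form a cycle, which we denote by
$C$.

\begin{lem}\label{lem:necklace}
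  We have $\rho(N_d)=d-1+\frac1d$ and $\eta_d(N_d)=d\,\rho(N_d)$.
\end{lem}
\begin{proof}
  For $j=1,\dots,d$, let $F_j$ consist of the path $C\setminus\{e_j\}$, all
  pendant edges, and
  \begin{itemize}
    \item all edges $u_iu_i'$ and $v_iv_i'$, if $j=1$;
    \item all edges $u_i'v_i'$, if $j>1$.
  \end{itemize}
  Each $F_j$ is a forest.
  The average $\xi$ of their indicator vectors equals $1-\frac1d$ on the links and
  on the edges $u_i'v_i'$.
  It equals $\frac1d$ on the edges $u_iu_i'$ and $v_iv_i'$, and $1$ on all other
  edges.
  Hence $\deg_\xi$ equals $2-\frac2d$ at $o$, equals $1$ at the $2(d-1)$ leaves,
  and equals $2$ elsewhere.
  So $\xi$ is feasible in \eqref{eq:rho}, and
  \[
    \rho(N_d)\le\frac12\sum_v\bigl(2-\deg_\xi(v)\bigr)=d-1+\frac1d.
  \]

  Now let $k=d$.
  Let $\nu$ equal $i$ at $v_i$ and $u_i'$, equal $d-i$ at $u_i$ and $v_i'$, and
  vanish elsewhere.
  Then $\sum_v\nu_v=2d(d-1)$, and the edges have the following weights.
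  \begin{center}
    \begin{tabular}{l|cccc}
      edge & $e_j$ & $u_iw_i,\ v_i'v_i''$ & $w_iv_i,\ u_i'u_i''$
           & $u_iu_i',\ u_i'v_i',\ v_i'v_i$\\ \hline
      weight & $1$ & $i$ & $d-i$ & $0$
    \end{tabular}
  \end{center}
  All weights are non-negative, and their sum is $d+2d(d-1)$.
  Every forest misses an edge of $C$, and each edge of $C$ has weight at least
  $1$.
  By \eqref{eq:phi1},
  \[
    \eta_d(N_d)\ge(7d-6)d-4d(d-1)-\bigl(d-1+2d(d-1)\bigr)=d^2-d+1.
  \]
  Since $\eta_d(N_d)\le d\,\rho(N_d)$, both bounds are equalities.
\end{proof}

\begin{thm}\label{thm:necklace}
  Let $d\ge2$ and $r\ge1$, and let $\Gamma=N_d^{\oplus r}$.
  \begin{enumerate}[(i)]
    \item For every $\fO$, the function $\zeta_{\Gamma,\fO}(s)$ has a pole at
      $s=r(9d-8)+\frac rd$.
    \item If $r\ge d-1$, then $\alpha(\Gamma)=r(9d-8)+\frac{r+1}{d}$.
  \end{enumerate}
\end{thm}
\begin{proof}
  Part (i) follows from Theorem~\ref{thm:main}\ref{main2},
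  Corollary~\ref{cor:add}, and Lemma~\ref{lem:necklace}.

  For (ii), we use \eqref{eq:powers} with $\eta_k=\eta_k(N_d)$.
  For $k\ge d$, the quotient $(r\eta_k+1)/k$ is at most $r(d-1)+\frac{r+1}{d}$,
  with equality for $k=d$.
  For $k<d$, the integer $\eta_k$ is at most $k(d-1)+\frac kd$, hence at most
  $k(d-1)$.
  The quotient is then at most $r(d-1)+1$, and $1\le\frac{r+1}{d}$.
\end{proof}

For instance, $N_3$ has $15$ vertices, and each of its local class-counting zeta
functions has a pole at $s=\frac{58}{3}$.
This answers (Q2).

\begin{cor}\label{cor:all}
  Let $t\in\QQ$.
  There are connected planar graphs $\Gamma$ and $\Gamma'$ of maximum degree $3$
  such that $\alpha(\Gamma)\in t+\ZZ$ and such that, for every $\fO$, the function
  $\zeta_{\Gamma',\fO}(s)$ has a pole in $t+\ZZ$.
\end{cor}
\begin{proof}
  Choose $d\ge2$ with $dt\in\ZZ$.
  For suitable $r$, the graphs $N_d^{\oplus r}$ have all the required properties
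  except connectedness, by Theorem~\ref{thm:necklace}.

  Each copy of $N_d$ has at least two leaves.
  For $j=1,\dots,r-1$, identify a leaf of the $j$th copy with a leaf of the next
  one, using no leaf twice.
  The resulting graph $\Delta$ is connected and planar, and it has maximum degree
  $3$.
  It has the same edges and the same forests as $N_d^{\oplus r}$, and $r-1$ fewer
  vertices.

  By \eqref{eq:phi2}, $\varphi(\nu,k)$ does not decrease if we set $\nu_v=0$ at a
  vertex $v$ of degree at most $2$.
  In computing $\eta_k$ for either graph, we may thus assume that $\nu$ vanishes
  at all vertices involved in the identifications.
  Then \eqref{eq:phi1} gives
  $\eta_k(\Delta)=\eta_k(N_d^{\oplus r})-(r-1)k$.
  By Theorem~\ref{thm:main}, passing to $\Delta$ lowers both the local and the
  global abscissa by the integer $r-1$.
\end{proof}

Cycles are essential for these examples.
In their absence, the weights depend only on the relative order of the letters of
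a two-coloured word, much as in \cite{CMR24}.

\begin{pro}
  If $\Gamma$ has no cycles, then every pole of $\zeta_{\Gamma,\fO}(s)$ has
  integral real part.
\end{pro}
\begin{proof}
  Choose a bipartition $V=V_0\sqcup V_1$ of $\Gamma$.
  Put $\lambda_v=\nu_v$ for $v\in V_0$ and $\lambda_v=k-\nu_v$ for $v\in V_1$.
  An edge $uv$ with $u\in V_0$ then has weight $\lambda_v-\lambda_u$, and
  $F(\nu)=E$.

  Group the pairs $(\nu,k)$ according to the relative order, with ties, of the
  numbers $0$, $k$, and $\lambda_v$ for $v\in V$.
  There are finitely many groups.
  Within a group, the gaps between consecutive distinct values range
  independently over the positive integers, and their sum is $k$.
  Moreover, $b(\nu)$ and $b'(\nu)$ are constant, and $\varphi_\Gamma(\nu,k)$ is an
  integral linear form in the gaps.
  By \eqref{eq:formula}, each group contributes to $\Psi(Q_\Gamma)$ a Laurent
  polynomial in $X$ times a product of factors $X^aY/(1-X^aY)$ with $a\in\ZZ$.
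\end{proof}

\subsection{Complexity}

By \cite{CPR26}, it is NP-hard to compute the degree of $\cc_\Gamma(\FF_q)$ as a
polynomial in $q$.
In our notation, this degree is $m+\eta_1(\Gamma)$.
The two abscissae behave differently from each other in this respect.

\begin{thm}\label{thm:hard}
  The local abscissa $m+\rho(\Gamma)$ can be computed in polynomial time.
  Computing $\alpha(\Gamma)$ is NP-hard.
\end{thm}
\begin{proof}
  The greedy algorithm optimises linear functions over $P(\Gamma)$.
  By the polynomial equivalence of optimisation and separation~\cite{GLS81}, the
  programme \eqref{eq:rho}, which has only $n$ further constraints, can be solved
  in polynomial time.

  For the second claim, we reduce from 3-SAT.
  For each variable, take a path with four vertices, and label its two inner
  vertices by the variable and its negation.
  For each clause $\lambda_1\vee\lambda_2\vee\lambda_3$, take a path with nine
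  vertices whose inner vertices are, in order,
  \[
    \bar u,\ u,\ z,\ w,\ z',\ v,\ \bar v.
  \]
  Let $H$ be the disjoint union of all these paths, and let $h$ be their number.
  Obtain $\Gamma$ from $H$ by adding, for each clause, the four edges $uv$,
  $w\lambda_1$, $\bar u\lambda_2$, and $\bar v\lambda_3$.

  Since $\rho(\Gamma)\le h$, Theorem~\ref{thm:main} shows that
  $\alpha(\Gamma)=m+h+1$ if and only if $\eta_1(\Gamma)=h$.
  For $S\subseteq V$, we have $\comp(\Gamma-S)\le\comp(H-S)\le h+|S|$.
  By \eqref{eq:eta1}, we thus have $\eta_1(\Gamma)=h$ if and only if some $S$ has
  the following two properties.
  \begin{enumerate}[(1)]
    \item $S$ contains no end of a path of $H$ and no two vertices adjacent in
      $H$.
    \item No edge of $\Gamma-S$ joins two different components of $H-S$.
  \end{enumerate}

  Given a satisfying assignment, put the true literals into $S$.
  For each clause, choose a true literal $\lambda_j$.
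  Add $\{\bar u,\bar v\}$, $\{u,w,\bar v\}$, or $\{\bar u,w,v\}$ to $S$ according
  as $j=1$, $2$, or $3$.
  Then (1) and (2) hold.

  Conversely, let $S$ satisfy (1) and (2).
  By (1), some assignment makes all literals in $S$ true.
  Suppose that some clause has no literal in $S$.
  Then (2) forces $w,\bar u,\bar v\in S$, and (1) gives $u,v\notin S$.
  The edge $uv$ now violates (2).
  Hence the assignment satisfies every clause.
\end{proof}

\subsection{Binomial edge ideals}

The \emph{binomial edge ideal} \cite{HHHKR10,Oht11} of $\Gamma$ is
\[
  J_\Gamma=(y_uy'_v-y_vy'_u:uv\in E)\subseteq\CC[y_v,y'_v:v\in V].
\]
Its generators are the equations in Lemma~\ref{lem:pairs}.
The following confirms the conjecture of LaClair~\cite{LaC23}; we know of no
earlier proof.

\begin{cor}\label{cor:lct}
  If $m\ge1$, then the log canonical threshold of $J_\Gamma$ is $n-\rho(\Gamma)$.
  That is, $\lct(J_\Gamma)$ is the maximum of $\sum_e\xi_e$ over all
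  $\xi\in\RR_{\ge0}^E$ such that
  \[
    \sum_{e\ni v}\xi_e\le2\quad(v\in V),\qquad
    \sum_{e\subseteq U}\xi_e\le|U|-1\quad(\varnothing\ne U\subseteq V).
  \]
\end{cor}
\begin{proof}
  Let $Z\subseteq\mathbb A^{2n}_\ZZ$ be the scheme defined by the generators of
  $J_\Gamma$, and let $Z_{k-1}$ be its scheme of $(k-1)$-jets.
  Musta\c{t}\u{a}~\cite{Mus02} proved that
  \[
    \lct(J_\Gamma)=2n-\sup_{k\ge1}\frac{\dim(Z_{k-1}\otimes\CC)}{k}.
  \]
  Apply Lemma~\ref{lem:pairs} and Theorem~\ref{thm:spec} with
  $\fO=\FF_q\llbracket t\rrbracket$.
  They give $|Z_{k-1}(\FF_q)|=q^{nk}A_{\Gamma,k}(q)$ for all prime powers $q$.
  By Proposition~\ref{pro:degree} and the Lang--Weil estimates, the fibre of
  $Z_{k-1}$ over each prime has dimension $nk+\eta_k(\Gamma)$.
  The generic fibre has the same dimension as all but finitely many of these
  fibres.
  By Theorem~\ref{thm:main}\ref{main1}, the supremum is therefore
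  $n+\rho(\Gamma)$.
\end{proof}

In particular, $\lct(J_{N_d})=6d-5-\frac1d$, so every positive integer is the
denominator of the log canonical threshold of some binomial edge ideal.

\begin{thebibliography}{99}

\bibitem{BP91}
S.~C. Boyd and W.~R. Pulleyblank,
\emph{Optimizing over the subtour polytope of the travelling salesman problem},
Math. Programming 49 (1990/91).

\bibitem{CMR24}
A.~Carnevale, V.~D. Moustakas, and T.~Rossmann,
\emph{Coloured shuffle compatibility, Hadamard products, and ask zeta functions},
arXiv preprint, July 2024.

\bibitem{CPR26}
A.~Carnevale, L.~Prosperi, and T.~Rossmann,
\emph{On the degree of the class-counting polynomial of a graph},
arXiv:2612.16653.

\bibitem{dS05}
M.~P.~F. du~Sautoy,
\emph{Counting conjugacy classes},
Bull. London Math. Soc. 37 (2005).

\bibitem{Edm71}
J.~Edmonds,
\emph{Matroids and the greedy algorithm},
Math. Programming 1 (1971).

\bibitem{GZ18}
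I.~M. Gessel and Y.~Zhuang,
\emph{Shuffle-compatible permutation statistics},
Adv. Math. 332 (2018).

\bibitem{GLS81}
M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver,
\emph{The ellipsoid method and its consequences in combinatorial optimization},
Combinatorica 1 (1981).

\bibitem{HK70}
M.~Held and R.~M. Karp,
\emph{The traveling-salesman problem and minimum spanning trees},
Operations Res. 18 (1970).

\bibitem{HHHKR10}
J.~Herzog, T.~Hibi, F.~Hreinsd\'ottir, T.~Kahle, and J.~Rauh,
\emph{Binomial edge ideals and conditional independence statements},
Adv. in Appl. Math. 45 (2010).

\bibitem{Jun78}
H.~A. Jung,
\emph{On a class of posets and the corresponding comparability graphs},
J. Combin. Theory Ser. B 24 (1978).

\bibitem{LaC23}
A.~LaClair,
\emph{Invariants of binomial edge ideals via linear programs},
arXiv preprint, 2023.

\bibitem{Mus02}
M.~Musta\c{t}\u{a},
\emph{Singularities of pairs via jet schemes},
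J. Amer. Math. Soc. 15 (2002).

\bibitem{Oht11}
M.~Ohtani,
\emph{Graphs and ideals generated by some 2-minors},
Comm. Algebra 39 (2011).

\bibitem{Ros18}
T.~Rossmann,
\emph{The average size of the kernel of a matrix and orbits of linear groups},
Proc. London Math. Soc. 117 (2018).

\bibitem{Ros22}
T.~Rossmann,
\emph{Enumerating conjugacy classes of graphical groups over finite fields},
Bull. London Math. Soc. 54 (2022); arXiv:2107.05564.

\bibitem{RV24}
T.~Rossmann and C.~Voll,
\emph{Groups, graphs, and hypergraphs: average sizes of kernels of generic
matrices with support constraints},
Mem. Amer. Math. Soc. 294 (2024); arXiv:1908.09589.

\bibitem{RV25}
T.~Rossmann and C.~Voll,
\emph{Ask zeta functions of joins of graphs},
arXiv:2505.10263.

\end{thebibliography}

\end{document}
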